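\documentclass{amsart}

\usepackage{amssymb,amsfonts}
\usepackage[colorlinks,linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{thmA}{Theorem A}

\makeatletter
\let\c@equation\c@thm
\makeatother
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Isom}{\mathrm{Isom}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\tp}{\tilde{p}}

\title[]{Nonnegative Ricci curvature, midpoints,\\ and virtual abelianness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem of Pan. If an open $n$-manifold has nonnegative Ricci curvature, escape rate different from $1/2$, and a universal cover that is conic at infinity, then its fundamental group is virtually abelian. If the cover has Euclidean volume growth of constant at least $L$, then the index is at most $C(n,L)$. The first assertion is proved in a single asymptotic cone, by finding a central isometry that reverses a segment. The second follows from a Jordan-type argument.
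\end{abstract}

\maketitle

This note concerns the difference between nilpotent and abelian fundamental groups for open (complete and non-compact) manifolds with $\Ric\ge0$. When finitely generated, such a group is virtually nilpotent by Milnor and Gromov \cite{Mil,Gro}, and Kapovitch and Wilking bounded the index in terms of the dimension \cite{KW}. Under $\sec\ge0$ the group is virtually abelian \cite{CG}, but Wei's examples show that $\Ric\ge0$ does not suffice for this \cite{Wei}.

Pan \cite{Pan_cone} recovered virtual abelianness from two conditions, both of which hold when $\sec\ge0$. The first involves the \textit{escape rate} \cite{Pan_es0}. For $\gamma\in\pi_1(M,p)$, let $|\gamma|$ be the least length of a loop at $p$ in the class $\gamma$. Among the loops of this length in $\gamma$, let $c_\gamma$ be one that minimizes $\mathrm{size}(c_\gamma)=\max_t d(p,c_\gamma(t))$. Then
$$E(M,p)=\limsup_{|\gamma|\to\infty}\frac{\mathrm{size}(c_\gamma)}{|\gamma|}\in[0,1/2],$$
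with $E(M,p)=0$ if the group is finite.

The second condition is imposed on the Riemannian universal cover $(\tM,\tp)$. An \textit{asymptotic cone} of $\tM$ is a pointed Gromov-Hausdorff limit $(Y,y)$ of $(r_i^{-1}\tM,\tp)$, where $r_i\to\infty$. One calls $\tM$ \textit{conic at infinity} if each such $Y$ is a metric cone with vertex $y$. This holds in particular if $\tM$ has \textit{Euclidean volume growth of constant at least $L>0$}, meaning that $\vol B_r(\tp)\ge L\omega_nr^n$ for all $r>0$, where $\omega_n$ is the volume of the unit ball in $\R^n$.

We reprove the main theorem of \cite{Pan_cone}.

\begin{thmA}[Pan]
Suppose that $(M,p)$ is an open $n$-manifold with $\Ric\ge0$ and $E(M,p)\ne1/2$.\\
(1) If $\tM$ is conic at infinity, then $\pi_1(M)$ has an abelian subgroup of finite index.\\
(2) If $\tM$ has Euclidean volume growth of constant at least $L$, then this subgroup can be chosen with index at most $C(n,L)$.
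\end{thmA}

Let us recall the earlier proofs. In \cite{Pan_cone}, a Gromov-Hausdorff gap and a critical rescaling argument determine the topology of the orbit of $y$ in every equivariant asymptotic cone, first for a nilpotent group and then for its cyclic subgroups. This leads to an almost linear lower bound for $|\gamma^m|$, which gives (1). Part (2) then relies on a bound for finite commutator subgroups from \cite{Pan_al}. A second proof of (1) comes from Pan's more general theorem on the Hausdorff dimension of asymptotic orbits \cite{Pan_dim}, which also uses gaps and critical rescaling. For recent developments see \cite{Huang,NPZ}.\footnote{The preprint \cite{Chen} announces (1), together with finite generation, with no assumption on the escape rate. Its steps (2.3) and (2.5) rescale a pointed Gromov-Hausdorff estimate by an arbitrarily small factor. We cannot justify this, since such an estimate controls only a bounded ball. The later paper \cite{Huang} lists the finite generation problem as open in general. Nothing from \cite{Chen} is used here.}

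The proof below needs no classification of asymptotic orbits, no gap or critical rescaling argument, and no theorem that the isometry group of a limit space is a Lie group. It uses no result of \cite{Pan_cone,Pan_al,Pan_dim}. Apart from Bishop-Gromov comparison and precompactness, its geometric inputs are Theorems \ref{CC}, \ref{volume} and \ref{KW}, on which the original proof also rests.

Here is the argument for (1). If $\pi_1(M)$ is not virtually abelian, then a subgroup of finite index has a central element $z$ of infinite order with $|z^m|=O(\sqrt m)$. At a suitable sequence of scales, this slow growth makes powers of $z$ converge to infinitely many rotations of a Euclidean factor about a common point. The compact group they generate contains an element $h$ that interchanges $y$ and $hy\ne y$, and hence fixes their midpoint. But a central element displaces all points of the orbit equally, and $E(M,p)<1/2$ places the midpoint too close to the orbit for it to be fixed. For (2), we show that the elements of a nilpotent subgroup with small displacement at infinity generate an abelian subgroup of bounded index.

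Several ideas are borrowed. The square root bound, the use of the Euclidean factor, and the observation that the escape rate keeps midpoints near the orbit all appear in \cite{Pan_cone}, where the last serves to prove that orbits are connected. Our choice of scales is a one-sided version of the classical selection of P\'olya peaks. The proof of (2) adapts the Bieberbach-Frobenius proof of Jordan's theorem, and it uses a no small subgroup property as in \cite{PR,Pan_al}. To our knowledge, the reduction of (1) to a single reversed segment is new.

Section \ref{sec_pre} collects the background. Section \ref{sec_Z} constructs the isometry $h$, and Section \ref{sec_abel} proves Theorem A.

\tableofcontents

\section{Preliminaries}\label{sec_pre}

Throughout, $M$ is an open $n$-manifold with $\Ric\ge0$, and $\Gamma=\pi_1(M,p)$ acts freely on $\tM$ by deck transformations. Thus $|\gamma|=d(\gamma\tp,\tp)$ is subadditive, $|\gamma^{-1}|=|\gamma|$, and each set $\{\gamma:|\gamma|\le R\}$ is finite.

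\subsection{Asymptotic cones and their Euclidean factors}

We quote two standard results.

\begin{thm}[\cite{CC96}]\label{CC}
Every asymptotic cone of $\tM$ is isometric to a product $\R^k\times W$, where $k\ge 0$ and $W$ contains no line. If $\tM$ has Euclidean volume growth, then it is conic at infinity.
\end{thm}

\begin{thm}[\cite{Col,CC97}; see {\cite[Theorem 1.3]{DG}}]\label{volume}
Given $n$ and $\eta>0$, there is $\delta>0$ with the following property. If $(X_1,x_1)$ and $(X_2,x_2)$ are complete $n$-manifolds with $\Ric\ge0$ and $d_{GH}(\bar B_1(x_1),\bar B_1(x_2))\le\delta$, then $|\vol B_1(x_1)-\vol B_1(x_2)|\le\eta$.
\end{thm}

Let $\Lambda$ be a subgroup of $\Gamma$ and let $r_i\to\infty$. By \cite{FY}, a subsequence converges equivariantly:
$$(r_i^{-1}\tM,\tp,\Lambda)\overset{GH}\longrightarrow(Y,y,H).$$
Here $Y$ is proper and $H$ is a closed subgroup of $\Isom(Y)$, so stabilizers of points in $H$ are compact. Every element of $H$ is a limit of elements of $\Lambda$, and every sequence $\gamma_i\in\Lambda$ with $|\gamma_i|/r_i$ bounded subconverges to an element of $H$. These limits respect products and the action on points. In particular, $H$ is abelian if $\Lambda$ is.

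The cone structure enters only through the next well-known lemma.

\begin{lem}\label{flat}
Suppose that $Y=\R^k\times W$ is a metric cone with vertex $y=(0,w)$ and that $W$ contains no line. Then $P=\R^k\times\{w\}$ is invariant under $\Isom(Y)$, and any two points of $P$ have exactly one midpoint in $Y$.
\end{lem}

\begin{proof}
A line in $Y$ projects to a point of $W$. Hence, for each $q\in P$, the set $P$ is the union of $\{q\}$ and all lines through $q$. For invariance it therefore suffices to show that $gy\in P$ for every isometry $g$.

Suppose that $gy\ne y$. Since $gy$ is also a vertex, the segment from $gy$ to $y$ extends minimally beyond $y$ to a point $u$. By the law of cosines at the vertex $y$, the radial rays from $y$ through $gy$ and through $u$ form a line. Thus $gy\in P$.

Finally, the projection to $\R^k$ strictly decreases the distance between a point of $P$ and a point outside $P$. So a midpoint of two points of $P$ lies in $P$, where it is unique.
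\end{proof}

\subsection{Escape rate}

Assume that $E(M,p)\ne1/2$, and fix $\theta$ with $E(M,p)<\theta<1/2$. The lift of $c_\gamma$ starting at $\tp$ is a minimal geodesic from $\tp$ to $\gamma\tp$. Denote its midpoint by $x_\gamma$. By the definition of $E(M,p)$, there is $R>0$ such that
\begin{equation}\label{near}
d(x_\gamma,\Gamma\tp)\le\theta|\gamma|\qquad\text{whenever }|\gamma|\ge R.
\end{equation}
The first part of the following lemma is due to Sormani \cite{Sor}.

\begin{lem}\label{midpoint}
(1) $\Gamma$ is finitely generated.\\
(2) If $N\subseteq\Gamma$ has finite index, then there is a constant $R'$ such that every $z$ in the center of $N$ with $|z|\ge R$ satisfies
$$d(zx_z,x_z)\ge(1-2\theta)|z|-2R'.$$
\end{lem}

\begin{proof}
(1) If $|\gamma|\ge R$, choose $\alpha\in\Gamma$ with $d(x_\gamma,\alpha\tp)\le\theta|\gamma|$. Then $\gamma=\alpha\cdot\alpha^{-1}\gamma$, and both factors have length at most $(\frac12+\theta)|\gamma|$. Since $\frac12+\theta<1$, iteration shows that the finite set $\{\gamma:|\gamma|<R\}$ generates $\Gamma$.

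(2) Write $\Gamma=\bigcup_j N\sigma_j$ as a finite union, and put $R'=\max_j|\sigma_j|$. By \eqref{near}, there is $\nu\in N$ with $d(x_z,\nu\tp)\le\theta|z|+R'$. Since $z$ commutes with $\nu$, we have $d(z\nu\tp,\nu\tp)=|z|$. Therefore
$$d(zx_z,x_z)\ge|z|-2d(x_z,\nu\tp)\ge(1-2\theta)|z|-2R'.\qedhere$$
\end{proof}

\subsection{Nilpotent groups}

\begin{thm}[\cite{KW}]\label{KW}
If $\Gamma$ is finitely generated, then it has a nilpotent subgroup of index at most $C(n)$.
\end{thm}

The bound on the index matters only for Theorem A(2). For Theorem A(1), the results of \cite{Mil,Gro} suffice. Both parts use the following elementary fact, in which $[a,b]=aba^{-1}b^{-1}$.

\begin{lem}\label{commutator}
Let $N$ be a non-abelian nilpotent group generated by a set $S$. Then there are $a\in S$ and $b\in N$ such that $z=[a,b]$ is nontrivial and central in $N$. Moreover, $[a^j,b^l]=z^{jl}$ for all $j,l\in\Z$.
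\end{lem}

\begin{proof}
Let $Z(N)$ be the center of $N$, and let $b$ represent a nontrivial central element of $N/Z(N)$. Some $a\in S$ does not commute with $b$, and then $z=[a,b]\in Z(N)$ is nontrivial. From $aba^{-1}=zb$ we get $a^jb^la^{-j}=z^{jl}b^l$.
\end{proof}

\section{Asymptotic orbits of slowly growing $\Z$-actions}\label{sec_Z}

In this section we assume that $\tM$ is conic at infinity. The escape rate plays no role.

\begin{prop}\label{swap}
Suppose that $z\in\Gamma$ has infinite order and that $|z^m|=O(\sqrt m)$ as $m\to\infty$. Then there are a limit
$$(r_i^{-1}\tM,\tp,\langle z\rangle)\overset{GH}\longrightarrow(Y,y,H),\qquad r_i\to\infty,$$
and an element $h\in H$ such that $hy\ne y$ and $h^2y=y$.
\end{prop}

\begin{proof}
\textbf{Step 1: Choice of scales.} For integers $t\ge1$, put
$$f(t)=\max_{1\le m\le t}|z^m|.$$
Then $f(t)\to\infty$, while $t^{-2/3}f(t)$ is positive and tends to $0$. So we can choose $t_i\ge i$ that maximizes $t^{-2/3}f(t)$ over all $t\ge i$. Set $r_i=f(t_i)$. Then $r_i\to\infty$, and
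\begin{equation}\label{peak}
f(jt_i)\le j^{2/3}r_i\qquad\text{for all integers }j\ge1.
\end{equation}
Pass to a subsequence that has a limit $(Y,y,H)$. The group $H$ is abelian.

For $s\in(0,1]$, let $m_i$ be the least positive integer with $|z^{m_i}|\ge sr_i$. Then $m_i\le t_i$ and $|z^{m_i}|\le sr_i+|z|$. By \eqref{peak}, any subsequential limit $h_s\in H$ of $z^{m_i}$ satisfies
\begin{equation}\label{slow}
d(h_sy,y)=s,\qquad d(h_s^jy,y)\le j^{2/3}\quad\text{for all }j\ge1.
\end{equation}

\textbf{Step 2: The isometries $h_s$ have a common fixed point.} By Theorem \ref{CC} and Lemma \ref{flat}, $H$ preserves the Euclidean factor $P\cong\R^k$ through $y$. Let $V\subseteq P$ be a nonempty $H$-invariant affine subspace of least dimension.

Choose an origin in $V$ and write $h_s|_V(v)=Qv+u$, with $Q$ orthogonal. If $u_0$ is the orthogonal projection of $u$ to $\ker(Q-I)$, then $h_s^j$ moves each point of $V$ by at least $j\|u_0\|$. Hence $u_0=0$ by \eqref{slow}. This means that $u\in\mathrm{im}(Q-I)$, so $h_s$ has a fixed point in $V$.

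Since $H$ is abelian, the fixed set of $h_s$ in $V$ is an $H$-invariant affine subspace. By minimality it is all of $V$. Thus any point $o\in V$ is fixed by every $h_s$.

\textbf{Step 3: An element of order two on the orbit.} Let $K$ be the stabilizer of $o$ in $H$. Taking $o$ as the origin of $P$, we see that $K$ restricts to a compact abelian subgroup $\bar K\subseteq O(k)$. Let $\bar K_y$ be the stabilizer of $y$ in $\bar K$.

The compact Lie group $\bar K/\bar K_y$ is in bijection with the orbit $Ky$. This orbit is infinite, because it contains the points $h_sy$, which are distinct by \eqref{slow}. So $\bar K/\bar K_y$ contains a circle, and hence an element of order two. Any lift $h\in K$ of that element satisfies $hy\ne y$ and $h^2y=y$.
\end{proof}

\section{Virtual abelianness and the index bound}\label{sec_abel}

\begin{proof}[Proof of Theorem A(1)]
By Lemma \ref{midpoint}(1) and Theorem \ref{KW}, $\Gamma$ has a finitely generated nilpotent subgroup $N$ of finite index. Such groups are virtually torsion-free, so we may take $N$ torsion-free. We claim that $N$ is abelian.

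If not, take $z=[a,b]$ as in Lemma \ref{commutator}. It is central in $N$ and has infinite order. Write $m\ge 1$ as $j^2+l$, where $j=\lfloor\sqrt m\rfloor$ and $0\le l\le2j$. Then $z^m=[a^j,b^j][a^l,b]$, and so
$$|z^m|\le6(|a|+|b|)\sqrt m.$$
Let $r_i$, $(Y,y,H)$ and $h$ be given by Proposition \ref{swap}, and choose $z_i\in\langle z\rangle$ converging to $h$. Then $|z_i|/r_i\to d(hy,y)>0$, and in particular $|z_i|\to\infty$.

After passing to a subsequence, the points $x_{z_i}$ converge to a midpoint $x$ of $y$ and $hy$. Since $h$ interchanges $y$ and $hy$, the point $hx$ is also a midpoint of them. Lemma \ref{flat} gives $hx=x$. On the other hand, Lemma \ref{midpoint}(2) gives
$$d(hx,x)=\lim_{i\to\infty}r_i^{-1}d(z_ix_{z_i},x_{z_i})\ge(1-2\theta)\,d(hy,y)>0,$$
a contradiction.
\end{proof}

To bound the index, we measure displacement on large balls. For $\gamma\in\Gamma$ and $r>0$, put
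$$D_r(\gamma)=r^{-1}\max_{x\in\bar B_r(\tp)}d(\gamma x,x)\le2+|\gamma|/r.$$
Since $\Gamma$ is countable, a diagonal argument gives a sequence $\rho_i\to\infty$ such that
$$D(\gamma)=\lim_{i\to\infty}D_{\rho_i}(\gamma)$$
exists for every $\gamma\in\Gamma$.

\begin{lem}\label{D}
(1) $D([a,b])\le2D(a)$ for all $a,b\in\Gamma$.\\
(2) Let $\delta>0$. If $T\subseteq\Gamma$ and $D(g^{-1}g')\ge\delta$ for all distinct $g,g'\in T$, then $\#T\le C_1(n,\delta)$.
\end{lem}

\begin{proof}
(1) Each $D_r$ is subadditive and invariant under inversion, hence so is $D$. The function $x\mapsto d(ax,x)$ is $2$-Lipschitz, and $b^{-1}\bar B_r(\tp)$ lies in the $|b|$-neighborhood of $\bar B_r(\tp)$. It follows that $D_r(bab^{-1})\le D_r(a)+2|b|/r$. Thus $D(bab^{-1})\le D(a)$, and
$$D([a,b])\le D(a)+D(ba^{-1}b^{-1})\le2D(a).$$

(2) We may assume that $T$ is finite. Take $r=\rho_i$ so large that $|g|\le r$ for all $g\in T$, and $D_r(g^{-1}g')>\delta/2$ for all distinct $g,g'\in T$. By Bishop-Gromov, there are $(\delta r/8)$-dense subsets $Q\subseteq\bar B_r(\tp)$ and $Q'\subseteq\bar B_{2r}(\tp)$, each with at most $q=q(n,\delta)$ points.

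For each $g\in T$, choose a map $\phi_g:Q\to Q'$ with $d(gx,\phi_g(x))\le\delta r/8$ for all $x\in Q$. If $\phi_g=\phi_{g'}$, then $d(gx,g'x)\le\delta r/2$ for all $x\in\bar B_r(\tp)$, which forces $g=g'$. Hence $\#T\le q^q$.
\end{proof}

The volume growth is used in the next lemma (compare \cite{PR}).

\begin{lem}\label{small}
There is $\epsilon=\epsilon(n,L)>0$ with the following property. If $\tM$ has Euclidean volume growth of constant at least $L$, then every finite subgroup $F\subseteq\Gamma$ on which $D<\epsilon$ is trivial.
\end{lem}

\begin{proof}
Choose $\epsilon$ so that $(1+\epsilon)^n\le3/2$ and so that Theorem \ref{volume} holds with $\eta=L\omega_n/5$ and $\delta=\epsilon$. Since $F$ is finite, there is $r$ such that $D_r<\epsilon$ on $F$. Consider the Riemannian covering
$$\pi:X=r^{-1}\tM\longrightarrow X/F.$$
In $X$, the elements of $F$ move points of $\bar B_1(\tp)$ by less than $\epsilon$. So $\pi$ maps $\bar B_1(\tp)$ onto $\bar B_1(\pi(\tp))$ and changes distances there by at most $\epsilon$. By Theorem \ref{volume}, the volumes of these two balls differ by at most $L\omega_n/5$.

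We also have $\pi^{-1}(B_1(\pi(\tp)))\subseteq B_{1+\epsilon}(\tp)$. If $\#F\ge2$, then Bishop-Gromov gives
$$\vol B_1(\pi(\tp))\le\tfrac12\vol B_{1+\epsilon}(\tp)\le\tfrac34\vol B_1(\tp).$$
Since $\vol B_1(\tp)\ge L\omega_n$ in $X$, the two volumes then differ by at least $L\omega_n/4$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem A(2)]
By Lemma \ref{midpoint}(1) and Theorem \ref{KW}, $\Gamma$ has a nilpotent subgroup $N$ of index at most $C(n)$. With $\epsilon$ as in Lemma \ref{small}, let $A$ be the subgroup generated by
$$S=\{\gamma\in N: D(\gamma)<\epsilon/2\}.$$
If $g,g'\in N$ lie in different left cosets of $A$, then $D(g^{-1}g')\ge\epsilon/2$. Lemma \ref{D}(2) therefore gives
$$[\Gamma:A]\le C(n)\,C_1(n,\epsilon/2)=:C(n,L).$$

It remains to show that $A$ is abelian. If not, Lemma \ref{commutator} provides $a\in S$ and $b\in A$ such that $z=[a,b]$ is nontrivial and central in $A$. By Theorems \ref{CC} and A(1), $\Gamma$ is virtually abelian, so $a^m$ and $b^m$ commute for some $m\ge1$. Then $z^{m^2}=[a^m,b^m]=e$, and $\langle z\rangle$ is finite. By Lemma \ref{D}(1),
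$$D(z^l)=D([a,b^l])\le2D(a)<\epsilon\qquad\text{for all }l\in\Z.$$
Lemma \ref{small} now gives $z=e$, a contradiction.
\end{proof}

\end{document}
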